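# Fefferman's expansion for general boundary profiles: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš extended Fefferman's expansion of the Bergman kernel to the weights $\rho^\alpha e^g$. We replace the profile $s^\alpha\,ds$ by a finite measure with Laplace transform $L$. We prove an expansion to all orders whenever $t(\log L)''(t)\to0$, and we show that this condition is necessary already for a universal leading term. The profile may be singular and may decay exponentially or faster. Whenever the kernel has polynomial growth, the expansion holds modulo a function smooth up to the boundary.

## 1. Introduction

Let $\Omega=\{\rho>0\}\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain, with $\rho\in C^\infty(\mathbb C^n)$ and $d\rho\ne0$ on $\partial\Omega$. Put
$$J=(-1)^n\det\begin{pmatrix}0&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.$$
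A smooth function $a(x,y)$ is *almost holomorphic in $x$* if $\bar\partial_xa$ vanishes to infinite order on the diagonal. It is *almost sesquianalytic* if $\partial_ya$ does too.

### Known results

Fefferman [F] and Boutet de Monvel–Sjöstrand [BS] determined the boundary singularity of the unweighted Bergman kernel. For the weight $\rho^\alpha e^g$, with $\alpha>-1$ and $g\in C^\infty(\overline\Omega)$, Engliš [E1, Theorem A] proved
$$K(x,y)=\frac{a(x,y)}{\rho(x,y)^{n+\alpha+1}}+b(x,y)\log\rho(x,y),\qquad a(x,x)\big|_{\partial\Omega}=\frac{\Gamma(n+\alpha+1)}{\Gamma(\alpha+1)\pi^n}Je^{-g}. \tag{1.1}$$
Here $a,b$ and the extension $\rho(x,y)$ of $\rho$ are almost sesquianalytic, and the logarithm is omitted if $\alpha\notin\mathbb Z$.

Engliš [E2] then treated powers with logarithmic corrections, as Komatsu had done in unpublished work mentioned in [E1]. Dependence on the exponent is studied in [E3] and [MX]. For other rates of decay, there are kernel estimates for radial doubling weights on the disc [PR, X1], and kernel estimates and boundary densities for exponential weights on the ball [X2]. To my knowledge, complete boundary expansions on general strictly pseudoconvex domains were known only for power and power-logarithmic weights.

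### The weights

Let $M_s=\{\rho=s\}$ and $d\sigma_s=dS/|\nabla\rho|$, so that $d\mathrm{vol}=d\sigma_s\,ds$ near $\partial\Omega$. A *profile* is a finite positive Borel measure $\mu$ on $(0,s_0]$ with $\mu((0,s])>0$ for all $s>0$. We consider
$$\nu=\int w_s\,\sigma_s\,d\mu(s)+\nu_0 .$$
Here $\nu_0$ is a finite positive measure with compact support in $\Omega$, and $\{\log w_s\}$ is a Borel family of real functions, bounded in $C^\infty(\mathbb C^n)$. No regularity in $s$ is assumed.

This includes $\omega(\rho)e^g\,d\mathrm{vol}$ for any positive $\omega$ making it a finite measure. Lower-order terms such as $\rho^j(\log\rho)^kg_{jk}$ can be put into $w_s$.

Let $A^2(\nu)$ be the space of holomorphic functions in $L^2(\nu)$, with norm $\|f\|$. The Bochner–Martinelli formula on $M_s$ shows that point evaluations are locally uniformly bounded. So $A^2(\nu)$ has a reproducing kernel $K$. Put
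$$L(t)=\int e^{-ts}d\mu(s),\qquad \mathbb P_t=\frac{e^{-ts}\mu}{L(t)},\qquad m=-(\log L)',\qquad V=(\log L)''.$$
Thus $m(t)$ and $V(t)$ are the mean and variance of $\mathbb P_t$, and $m(t)\downarrow0$. We write $\mathbb E_t$ for expectation under $\mathbb P_t$. Our condition is
$$\lim_{t\to\infty}tV(t)=0. \tag{V}$$

We take $s_0$ as small as needed. Decreasing it moves part of $\nu$ into $\nu_0$. Since $L(t)\ge c_\varepsilon e^{-\varepsilon t}$ for every $\varepsilon>0$, this changes $1/L$ and $V$ only by $O(e^{-ct})$.

A *gauge* is a positive nonincreasing function $\eta$ on $[1,\infty)$ such that $\eta\to0$, $t^{1/2}\eta$ is nondecreasing, and $tV\le C\eta^2$. Under (V), one gauge is given by $\eta(t)^2=\sup_{u\ge1}uV(u)\min(1,u/t)$. Put $\delta=t^{-1/2}\eta\ge c/t$. Let $S^j$ be the class of smooth functions $a(x,y,t)$ on $\mathbb C^n\times\mathbb C^n\times[1,\infty)$ with
$$|\partial_{x,y}^\gamma\partial_t^ka|\le C_{\gamma,k}\,\eta(t)^j\delta(t)^k$$
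locally uniformly in $(x,y)$. Multi-indices $\beta,\gamma$ refer to real derivatives.

Except in Theorem 3, we assume that $-\rho$ is strictly plurisubharmonic near $\overline\Omega$. This does not restrict $\nu$. Indeed, for $\psi(s)=(1-e^{-As})/A$ with $A$ large, $\psi(\rho)$ agrees near $\partial\Omega$ with such a defining function. Passing to it replaces $\mu$ by $\psi_*\mu$ and $w_s$ by $\psi'(s)w_s$, and preserves gauges (Lemma 6).

As in [E1], fix an almost sesquianalytic extension of $\rho$ such that, near $\overline\Omega\times\overline\Omega$,
$$2\operatorname{Re}\rho(x,y)\ge\rho(x)+\rho(y)+4c_0|x-y|^2,\qquad c_0>0. \tag{1.2}$$
Define
$$\mathcal I[a](x,y)=\int_1^\infty e^{-t\rho(x,y)}a(x,y,t)\frac{t^{n-1}dt}{L(t)},\qquad 
\Phi_{N,l}(s)=\int_1^\infty e^{-ts}\eta(t)^{2N}t^{2l}\,\frac{t^{n-1}dt}{L(t)},$$
and put $\Phi=\Phi_{0,0}$.

### New results

**Theorem 1 (expansion to all orders).** *Assume (V) and fix a gauge. There are almost sesquianalytic $a_j\in S^j$, with*
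$$a_0(y,y,t)=\frac{J(y)}{\pi^n\,\mathbb E_t[w_s(y)]}\quad\text{for $y$ near }\partial\Omega,$$
*such that for all $N\ge0$, all $\beta,\gamma$ and all $x,y\in\Omega$,*
$$\Big|\partial_x^\gamma\partial_y^\beta\Big(K-\sum_{j<N}\mathcal I[a_j]\Big)(x,y)\Big|\le C_{N,\beta,\gamma}\,\Phi_{N,|\gamma|}(\rho(x))^{1/2}\,\Phi_{0,|\beta|}(\rho(y))^{1/2}.$$

Since $\eta\to0$, we have $\Phi_{N+1,0}=o(\Phi_{N,0})$ as $s\to0$ whenever $\Phi_{N,0}$ is unbounded. This is always so for $N=0$. If some $\Phi_{N,0}$ is bounded, then $1/L$ has polynomial growth, and the next theorem gives more.

**Theorem 2 (all kernels of polynomial growth).** *For an arbitrary profile, $K(x,x)=O(\rho(x)^{-M})$ for some $M$ if and only if $\mu((0,s])\ge cs^p$ on $(0,s_0]$ for some $c,p>0$. In that case $\eta=t^{-1/2}(2+\log t)$ is a gauge, and there is an almost sesquianalytic $a\sim\sum a_j$ in $S^0$ with*
$$K-\mathcal I[a]\in C^\infty(\overline\Omega\times\overline\Omega).$$

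Formula (1.1) is the case $d\mu=s^\alpha ds$, $w_s=e^g$; see §7. Theorem 2 also covers all doubling profiles, including singular ones such as the Cantor measure.

**Theorem 3 (sharpness).** *For a profile $\mu$, the following are equivalent.*

(a) *Condition (V) holds.*

(b) *For every $\Omega$, every defining function $\rho$, every $\nu_0$, and $w_s=e^g$ with $g\in C(\overline\Omega)$,*
$$K(x,x)\sim\pi^{-n}J(x)e^{-g(x)}\,\Phi(\rho(x))\qquad(x\to\partial\Omega). \tag{1.3}$$

(c) *In some dimension, (1.3) holds with some fixed function in place of $\Phi$ for all defining functions of the unit ball, with $g=0$ and $\nu_0=0$.*

**Proposition 4.** *Condition (V) holds in each of the following cases.*

(i) *$s\log\mu((0,s])\to0$ as $s\to0$.*

(ii) *$d\mu=e^{-U}ds$, where $U\in C^2$, $U'\to-\infty$ and $U''/|U'|\to\infty$ as $s\to0$.*

*On the other hand, for each $c>0$ there is a profile violating (V) with $\mu((0,s])\ge e^{-2c/s}$ for small $s$.*

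So $e^{-o(1/s)}$ is the exact range of decay in which no regularity of the profile is needed. Part (ii) covers $\exp(-s^{-a})$ for every $a>0$, as well as $\exp(-e^{1/s})$ and higher towers. For example, for the weight $\exp(g-\rho^{-a})$, Laplace's method turns (1.3) into
$$K(x,x)\sim \pi^{-n}a^n(a+1)\,Je^{-g}\,\rho^{-n(a+1)-1}\exp(\rho^{-a}).$$

**Method.** We deform the Cauchy–Fantappiè formula to the contour $\rho(y)=m(t)$ and expand in the central moments of $\mathbb P_t$. The form of $\mathcal I[a]$ comes from [BS]. Correcting an approximate reproducing kernel by Hörmander's estimate follows Berman–Berndtsson–Sjöstrand [BBS]. Lemma 5 uses Chernoff's bound, and Lemma 7 is a logarithmic convexity argument in the style of Agmon–Nirenberg and Almgren.

## 2. The profile

Put
$$W(s)=\inf_{u\ge0}e^{us}L(u),\qquad Q_t(s)=\frac{e^{-ts}W(s)}{L(t)}.$$
The function $W$ is nondecreasing and log-concave, and $W(s)\ge\mu((0,s])>0$. For $s=m=m(t)$ the infimum is attained at $u=t$. Hence $W(m(t))\ge L(t)$ and $0<Q_t\le Q_t(m)=1$, and $Q_t$ is monotone on each side of $m$.

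From now until the end of §6 we assume (V), except in the proof of Proposition 4.

**Lemma 5.** *For $0<\theta<1$ we have $\mathbb E_tQ_t^{-\theta}\le C_\theta$. Given $A>0$, if $32As_0\le1$, then for $t\ge1$ and $0<s\le s_0$,*
$$e^{At(s-m)^2}\le CQ_t(s)^{-1/4},\qquad |s-m|^k\le C_k\delta^kQ_t(s)^{-1/8}. \tag{2.1}$$
*In particular, $\mathbb E_t|s-m|^k\le C_k\delta^k$.*

*Proof.* For $s\ge m$ and $0\le u\le t$,
$$\mathbb P_t([s,s_0])\le e^{(u-t)s}L(u)/L(t).$$
By convexity, the infimum defining $W(s)$ may be taken over these $u$. So this tail is at most $Q_t(s)$. Likewise $\mathbb P_t((0,s])\le Q_t(s)$ for $s\le m$. Thus $\mathbb P_t\{Q_t\le\varepsilon\}\le2\varepsilon$, which proves the first claim.

Let $d=|s-m|$ and let $t$ be large. We have $V\le C\delta(t)^2$ on $[t/2,3t/2]$. Choosing $u=t\pm\lambda$ and using Taylor's formula gives
$$\log Q_t(s)\le-\lambda d+C\lambda^2\delta^2\qquad(0\le\lambda\le t/2).$$
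We may take $\lambda=c/\delta+8Atd$ with $c=\eta(1)/4$. Since $t\delta^2\to0$, we obtain
$$\log Q_t(s)\le C-cd/\delta-4Atd^2 .$$
For bounded $t$ this inequality is trivial. It implies (2.1). ∎

**Lemma 6.** *Let $\psi$ be smooth on $[0,s_0]$, with $\psi(0)=0$ and $\psi'>0$. Then $\eta$ is a gauge for $\psi_*\mu$. If $\psi$ is convex, then also*
$$\int e^{-\tau(\psi(r)-\psi(s))}d\mu(r)\ge cW(s)\qquad(\tau>0,\ 0<s\le s_0).$$

*Proof.* By the intermediate value theorem there is $t\asymp\tau$ with $t=\tau\psi'(m(t))$. For a constant $A$ depending on $\psi$,
$$|\tau\psi(r)-\tau\psi(m)-t(r-m)|\le At(r-m)^2 .$$
Jensen's inequality gives $\mathbb E_te^{-At(r-m)^2}\ge e^{-AtV}\ge c$. So, after decreasing $s_0$, for large $\tau$ the probability measure proportional to $e^{-\tau\psi}\mu$ has density at most $CQ_t^{-1/4}$ with respect to $\mathbb P_t$. By Lemma 5, the variance of $\psi$ under it is at most $C\delta(t)^2\le C'\delta(\tau)^2$.

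If $\psi$ is convex, then $\tau\psi(s)\ge\tau\psi(m)+t(s-m)$. The integral is therefore at least $e^{ts}L(t)\,\mathbb E_te^{-At(r-m)^2}\ge cW(s)$. ∎

**Proof of Proposition 4.** (i) Put $B=\log(L(0)/L(t))$. Then $\mathbb P_t\{ts>B+v\}\le e^{-v}$, so
$$V(t)\le\mathbb E_ts^2\le(B+2)^2/t^2. \tag{2.2}$$
Apply $L(t)\ge e^{-ts}\mu((0,s])$ with $s=\varepsilon/\sqrt t$ and $\varepsilon$ arbitrary. This gives $B=o(\sqrt t)$, hence (V).

(ii) Given $M$, decrease $s_0$ so that $Ms_0\le1$, $U'<0$ and $U''\ge M|U'|$. This does not change $\limsup tV$. For large $t$ define $s_t$ by $U'(s_t)=-t$. Integrating $(\log|U'|)'\le-M$ gives
$$(t+U'(s))(s-s_t)\ge\tfrac12Mt(s-s_t)^2 .$$
By integration by parts, the left side has expectation at most $1$. Thus $tV\le2/M$.

For the last claim take $\mu=\sum_{j\ge j_0}e^{-c2^j}\delta_{2^{-j}}$, a sum of point masses. It satisfies the stated lower bound. At $t=2c4^j$, the point $2^{-j-d}$ has $\mathbb P_t$-mass proportional to $\exp(-c2^j(2^d+2^{1-d}))$. The masses for $d=0$ and $d=1$ both tend to $1/2$. Hence $\limsup tV\ge c/8$. ∎

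## 3. Norms on level sets

On a fixed collar of $\partial\Omega$ let
$$Z=\Big(\sum_j|\rho_j|^2\Big)^{-1}\sum_j\rho_{\bar j}\partial_j,\qquad\text{so that } Z\rho=1 .$$
All vector fields act in $y$. Objects defined for $y$ in the collar are extended by a cutoff in $y$.

If $X$ is a complex vector field with $X\rho$ equal to a constant $\kappa$ on the collar, the divergence theorem gives
$$\int_{M_s}(X+\operatorname{div}X)u\,d\sigma_s=\kappa\,\frac d{ds}\int_{M_s}u\,d\sigma_s. \tag{3.1}$$

The next lemma controls $f$ even on level sets that $\nu$ does not charge.

**Lemma 7.** *For $f\in A^2(\nu)$ and $0<s\le s_0$, we have $\int_{M_s}|f|^2d\sigma_s\le C\|f\|^2/W(s)$.*

*Proof.* Assume $f\not\equiv0$. Put
$$G=|\nabla\rho|^2,\qquad H(s)=\int_{M_s}|f|^2G\,d\sigma_s>0,\qquad \mathcal E(s)=\int_{\rho>s}\Delta|f|^2=4\int_{\rho>s}\sum_j|\partial_jf|^2 .$$
Formula (3.1) with $X=\nabla\rho/G$ gives $H'=-\mathcal E+O(H)$. The divergence theorem for $|f|^2$ times the position vector field, followed by Cauchy–Schwarz, gives $\int_{\rho>s}|f|^2\le C(H+\mathcal E)$.

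Let $e=\operatorname{div}Z+Z\log G$. Apply (3.1) with $Z$ and then with $\bar Z$:
$$H'=\int_{M_s}(Zf+ef)\bar f\,G\,d\sigma_s,$$
$$H''=\int_{M_s}\big(|Zf+ef|^2+\bar f\,Yf+(\bar Ze)|f|^2\big)G\,d\sigma_s .$$
Here $Y$ is the $(1,0)$ field obtained by applying $\bar Z$ to the coefficients of $Z$. Since $\bar Z\partial_jf=0$,
$$\int_{M_s}\bar f\,Yf\,G\,d\sigma_s=-\int_{\rho>s}\operatorname{div}\big(G\bar f(Yf)\bar Z\big)=O(H+\mathcal E).$$
By Cauchy–Schwarz, $H''\ge H'^2/H-C(H+\mathcal E)$.

Choose $C_1$ so that $u=C_1-H'/H\ge1+\mathcal E/H$. Then $u'\le C_2u$, with $C_1,C_2>0$ independent of $f$. Thus $e^{-C_2s}u(s)$ is nonincreasing. Integrating, we get for all $r,s\in(0,s_0]$
$$H(r)\ge e^{-C_1s_0}H(s)\,e^{-\tau(\psi(r)-\psi(s))},$$
where $\psi(r)=(e^{C_2r}-1)/C_2$ and $\tau=e^{-C_2s}u(s)$. Integrate against $d\mu(r)$ and apply Lemma 6. ∎

## 4. The main estimate

If $a(x,y)$ is almost holomorphic in $x$, then
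$$a(x,y)-a(y,y)=\sum_k(x_k-y_k)\,a_{[k]}(x,y), \tag{4.1}$$
where the $a_{[k]}$ are almost holomorphic in $x$ and depend linearly and continuously on $a$ in $C^\infty$. To see this, start with $\int_0^1(\partial_{x_k}a)(y+u(x-y),y)\,du$. This leaves an error $e$ that vanishes to infinite order on the diagonal. Remove it by adding $\overline{(x_k-y_k)}\,e/|x-y|^2$ to the $k$th coefficient.

In particular,
$$\phi(x,y):=\rho(x,y)-\rho(y)=\sum_k(x_k-y_k)\theta_k(x,y),$$
and on the diagonal $\theta_k=\rho_k$ and $\bar\partial_y\theta_k=\bar\partial\rho_k$.

For $x\in\Omega$, $f\in A^2(\nu)$ and an amplitude $b$, put
$$F[b](t,s)=t^{n-1}\int_{M_s}e^{-t\phi(x,y)}\,b\,f(y)\,d\sigma_s(y),\qquad \Lambda(t)=\frac{t^{n-1}e^{-t\rho(x)}}{L(t)},\qquad\xi=\sqrt t\,(x-y).$$
Since $\bar Zf=0$, formula (3.1) gives
$$\partial_sF[b]=F[Db],\qquad D=\bar Z+\operatorname{div}\bar Z-t\,\bar Z\phi. \tag{4.2}$$

**Proposition 8.** *For each $f\in A^2(\nu)$ there is $h\in L^2(1,\infty)$, with $\|h\|_{L^2}\le C\|f\|$, such that*
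$$|F[b](t,s)|\le C_d\,h(t)\,\Lambda(t)^{1/2}Q_t(s)^{-3/4}$$
*for all $x\in\Omega$, $t\ge1$, $0<s\le s_0$, and all $b=\sum_{|\alpha|\le d}\xi^\alpha b_\alpha(y)$ with $\|b_\alpha\|_{C^1(\overline\Omega)}\le1$.*

Here $\xi^\alpha$ is a holomorphic monomial, so $\bar Z\xi^\alpha=0$.

*Proof.* Put $e_t=\exp\big(-t\rho(x,y)+t(\rho(x)+\rho(y))/2\big)$. By (1.2), $|e_t|\le e^{-2c_0|\xi|^2}$. For any amplitude $v$,
$$F[v](t,r)=\Lambda^{1/2}\,t^{(n-1)/2}\big(e^{tr}L(t)\big)^{1/2}\int_{M_r}e_tvf\,d\sigma_r .$$

*Step 1: a bound on every level set.* If $|v|\le e^{c_0|\xi|^2}$ on $M_r$, then $\|e_tv\|_{L^2(M_r)}\le Ct^{-(2n-1)/4}$. Lemma 7 gives
$$|F[v](t,r)|\le C\Lambda^{1/2}\,t^{-1/4}\,Q_t(r)^{-1/2}\|f\|. \tag{4.3}$$

*Step 2: a square-integrable bound on average.* The real field $T=i(Z-\bar Z)$ is tangent to $M_r$. Its flow induces a unitary group on $L^2(M_r,\sigma_r)$, with self-adjoint generator $P=-i(T+\frac12\operatorname{div}T)$. Put $P_t=t^{-1/2}(P-t)$.

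Suppose that $|v|+t^{-1/2}|Tv|\le e^{c_0|\xi|^2}$ on $M_r$. Since $T\rho(x,y)=-i+O(|x-y|)$, we have
$$\|(P_t+i)(e_tv)\|_{L^2(M_r)}\le Ct^{-(2n-1)/4}.$$
Write $\int e_tvf\,d\sigma_r=\langle(P_t+i)e_tv,(P_t-i)^{-1}\bar f\rangle$. We get
$$|F[v](t,r)|\le C\Lambda^{1/2}B(t,r), \tag{4.4}$$
where
$$B(t,r)=t^{-1/4}\big(e^{tr}L(t)\big)^{1/2}\|(P_t-i)^{-1}\bar f\|_{L^2(M_r)} .$$
Splitting the range of integration at $|t-\lambda|=t/2$ shows that
$$\sup_{\lambda\in\mathbb R}\int_1^\infty\frac{t^{1/2}\,dt}{t+(\lambda-t)^2}<\infty .$$
The spectral theorem on each $M_r$, followed by integration against $d\mu(r)$, therefore gives
$$\int_1^\infty\mathbb E_t\big[B(t,\cdot)^2\big]\,dt\le C\|f\|^2. \tag{4.5}$$

*Step 3: moving between level sets.* Fix $s$ and put $v=b\,e^{t(\rho(y)-s)\bar Z\phi}$. Then $v=b$ on $M_s$, and
$$Dv=e^{t(\rho-s)\bar Z\phi}\Big(\bar Zb+\big(\operatorname{div}\bar Z+t(\rho-s)\bar Z^2\phi\big)b\Big).$$
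Both $\bar Z\phi$ and $\bar Z^2\phi$ are $O(|x-y|)$. Hence, on $M_u$,
$$|v|+t^{-1/2}|Tv|+|Dv|\le C_d\,e^{c_0|\xi|^2+At(u-s)^2},$$
with $A$ independent of $d$ and $s_0$.

For any $r\in(0,s_0]$, (4.2) gives
$$F[b](t,s)=F[v](t,r)-\int_s^rF[Dv](t,u)\,du .$$
Use (4.4) on the first term and (4.3) on the second. For $u$ between $r$ and $s$ we have $Q_t(u)\ge Q_t(r)Q_t(s)$. Also $|r-s|\le t^{-1/2}e^{t(r-s)^2}$, and for $s_0$ small Lemma 5 gives
$$e^{(A+1)t(r-s)^2}\le CQ_t(r)^{-1/4}Q_t(s)^{-1/4}.$$
Consequently
$$|F[b](t,s)|\le C_d\Lambda^{1/2}Q_t(s)^{-3/4}\Big(B(t,r)Q_t(r)^{-1/4}+t^{-3/4}\|f\|\,Q_t(r)^{-3/4}\Big).$$
Average over $r$ with respect to $\mathbb P_t$. By Cauchy–Schwarz, Lemma 5 and (4.5), the proposition holds with
$$h(t)=\big(\mathbb E_t[B(t,\cdot)^2]\big)^{1/2}+t^{-3/4}\|f\|. \qquad∎$$

## 5. An approximate reproducing formula

Let $\mathcal A^j$ be the space of polynomials in $\xi$ whose coefficients lie in $S^j$ and are almost holomorphic in $x$. The definitions give
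$$t^{-1/2}\in S^1,\qquad t^{1/2}\partial_t\mathcal A^j\subset\mathcal A^{j+1},\qquad D\mathcal A^j\subset t^{1/2}\mathcal A^j. \tag{5.1}$$
Smooth $(0,1)$ fields in $y$ preserve $\mathcal A^j$.

Put $w^{(k)}(y,t)=\mathbb E_t[(s-m)^kw_s(y)]$. Then
$$\partial_tw^{(k)}=-w^{(k+1)}+kVw^{(k-1)},$$
and $V$ is $w^{(2)}$ for the family $w_s\equiv1$. Lemma 5 and induction on $l$ give $|\partial_y^\beta\partial_t^lw^{(k)}|\le C\delta^{k+l}$. Therefore
$$t^{k/2}w^{(k)}\in S^k,\qquad 1/w^{(0)}\in S^0,\qquad tV\in S^2. \tag{5.2}$$

We write $O_N$ for any expression $E(x,f)$, linear in $f$ and smooth in $x\in\Omega$, such that
$$|\partial_x^\gamma E(x,f)|\le C_\gamma\|f\|\,\Phi_{N,|\gamma|}(\rho(x))^{1/2}\quad\text{for all }\gamma .$$
The functions $\Phi_{N,l}(\rho(x))$ are bounded below. So an expression whose $x$-derivatives are all $O(\|f\|)$ is $O_N$ for every $N$.

Define
$$\ell(b)=\int_1^\infty F[b](t,m(t))\,dt .$$
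By (4.3), the integrand decays exponentially, locally uniformly in $x$, for all amplitudes used below. We have
$$\ell(b)=O_N\qquad\text{for }b\in\mathcal A^N. \tag{5.3}$$
Indeed, $\partial_x^\gamma(e^{-t\phi}b)$ equals $t^{|\gamma|}\eta^Ne^{-t\phi}$ times a polynomial in $\xi$ with coefficients bounded in $C^1$. Proposition 8, the identity $Q_t(m)=1$ and Cauchy–Schwarz give (5.3).

Write $b\equiv b'$ if $\ell(b-b')=O_N$ for every $N$.

**Lemma 9.** *There are $J_0(x,y)$ and $J_1(x,y)$, almost holomorphic in $x$, with $J_0(y,y)=\pi^{-n}J(y)$ in the collar, such that*
$$f(x)=\int_0^\infty F[J_0-tVJ_1](t,m(t))\,dt .$$
*In particular, $f(x)=\ell(J_0-tVJ_1)+O_N$ for every $N$.*

*Proof.* Let $\vartheta=-\sum\theta_k\,dy_k$. Orient $M_s$ as the boundary of $\{\rho>s\}$, and define $J_0$ by
$$(2\pi i)^{-n}\,\vartheta\wedge(\bar\partial_y\vartheta)^{n-1}\big|_{M_s}=(n-1)!\,J_0\,d\sigma_s .$$
At $x=y$, choose unitary coordinates with $\rho_1=\dots=\rho_{n-1}=0$. Then $\pi^nJ_0$ and $J$ both equal $|\rho_n|^2\det(-\rho_{j\bar k})_{j,k<n}$.

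Fix $0<s<\min(\rho(x),s_0)$. By (1.2), $\operatorname{Re}\phi>0$ on $M_s$. The Cauchy–Fantappiè formula [R, Ch. IV] reads
$$f(x)=\frac1{(2\pi i)^n}\int_{M_s}f\,\frac{\vartheta\wedge(\bar\partial_y\vartheta)^{n-1}}{\phi^n}=\int_0^\infty F[J_0](t,s)\,dt .$$

On $(y,t)$-space consider the form
$$e^{-t\phi}f\,(d(t\vartheta))^n=e^{-t\phi}f\,\big(nt^{n-1}dt\wedge\vartheta\wedge(\bar\partial_y\vartheta)^{n-1}+t^n(\bar\partial_y\vartheta)^n\big).$$
It is the pullback, under $\zeta=-t\theta$, of the holomorphic form of top degree $e^{-\zeta\cdot(y-x)}f(y)(\sum d\zeta_k\wedge dy_k)^n$. Hence it is closed. Divide it by $n!(2\pi i)^n$ and integrate over the closed manifolds $M_u$. This gives a closed $1$-form
$$F[J_0](t,u)\,dt+tF[J_1](t,u)\,du,$$
where $J_1$ is a constant multiple of the density of $(\bar\partial_y\vartheta)^n$.

Apply Stokes' theorem between the paths $u=s$ and $u=m(t)$, for $0\le t\le R$. The segment at $t=0$ contributes nothing. On the segment at $t=R$, for $R$ large, we have $m(R)\le u\le s$ and so $W(u)\ge L(R)$. By (4.3) this segment contributes
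$$O\big(R^ne^{-R(\rho(x)-s)/2}L(R)^{-1/2}\|f\|\big),$$
which tends to $0$. Since $m'=-V$, the formula follows.

The part $0\le t\le1$ involves $f$ only on a fixed compact subset of $\Omega$, and all its $x$-derivatives are $O(\|f\|)$. ∎

**Lemma 10.** *If $b\in\mathcal A^j$ vanishes for $x=y$, then $b\equiv b'$ for some $b'\in\mathcal A^{j+1}$.*

*Proof.* By (4.1), $b=\sum(x_k-y_k)b_k$ with $b_k\in t^{1/2}\mathcal A^j$.

The fields $X_i=\bar\partial_i-\rho_{\bar i}\bar Z$ span the $(0,1)$ tangent spaces of the level sets. On the diagonal, the vectors $\theta,X_1\theta,\dots,X_n\theta$ span $\mathbb C^n$. Indeed, a vector annihilated by all of them is complex tangent and null for the Levi form. Express the coordinate vectors through this spanning set and use (4.1). For $y$ in the collar we obtain
$$x_k-y_k=p_k(y)\,\phi+\sum_iq_{ki}(y)\,X_i\phi+\sum_{|\alpha|=2}(x-y)^\alpha c_{k\alpha}(x,y), \tag{5.4}$$
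with smooth coefficients that are almost holomorphic in $x$.

For $v\in t^{1/2}\mathcal A^j$ we have
$$(X_i\phi)\,v\equiv t^{-1}(X_i+\operatorname{div}X_i)v,\qquad 
\phi\,v\equiv\Big(\partial_t+\frac{n-1}t-VD\Big)v. \tag{5.5}$$
The first relation is (3.1). The second follows by integrating $\frac d{dt}\big(F[v](t,m(t))\big)$ over $[1,\infty)$. The boundary term at infinity vanishes, and the one at $t=1$ has all $x$-derivatives $O(\|f\|)$.

By (5.1) and (5.2), both right sides in (5.5) lie in $\mathcal A^{j+1}$. So does $(x-y)^\alpha v$ for $|\alpha|=2$. Multiply (5.4) by $b_k$ and sum over $k$. ∎

**Proposition 11.** *There are almost sesquianalytic $a_j\in S^j$, with $a_0$ as in Theorem 1, such that for every $N\ge0$,*
$$f(x)=\sum_{j<N}\int\mathcal I[a_j](x,y)f(y)\,d\nu(y)+O_N .$$

*Proof.* A function $c(y,t)$ satisfying the $S^j$ estimates has an almost sesquianalytic extension in $S^j$. It is given by Borel's construction
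$$\sum_\alpha\frac{(x-y)^\alpha}{\alpha!}\,\partial^\alpha c(y,t)\,\chi(\lambda_{|\alpha|}|x-y|).$$
Here $\partial^\alpha$ denotes holomorphic derivatives, $\chi$ is a cutoff equal to $1$ near $0$, and the $\lambda_k$ increase sufficiently fast and do not depend on $t$.

We construct $a_j$ and $b_N\in\mathcal A^N$ such that
$$J_0-tVJ_1\equiv\sum_{j+k<N}\frac1{k!}D^k\big(a_jw^{(k)}\big)+b_N. \tag{5.6}$$
The case $N=0$ is trivial. Let $a_0$ extend $J_0(y,y)/w^{(0)}$. Lemma 10 applied to $J_0-a_0w^{(0)}$, together with $tVJ_1\in\mathcal A^1$, gives (5.6) for $N=1$.

Given (5.6) for some $N\ge1$, put
$$e=b_N-\sum_{j<N}\frac1{(N-j)!}D^{N-j}\big(a_jw^{(N-j)}\big).$$
By (5.1) and (5.2), $e\in\mathcal A^N$. Let $a_N$ extend $e(y,y,t)/w^{(0)}(y,t)$. Lemma 10 gives $e-a_Nw^{(0)}\equiv b_{N+1}\in\mathcal A^{N+1}$, which is (5.6) for $N+1$.

Now fix $j<N$. The contribution of $\nu_0$ to $\int\mathcal I[a_j]f\,d\nu$ is $O_N$, because $\operatorname{Re}\rho(x,y)\ge c>0$ for $y\in\operatorname{supp}\nu_0$. By Fubini's theorem, the rest equals
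$$\int_1^\infty\mathbb E_t\big[F[a_jw_r](t,r)\big]\,dt,$$
where the expectation is over $r$.

For fixed $r$, Taylor expand $s\mapsto F[a_jw_r](t,s)$ about $s=m$ using (4.2), and evaluate at $s=r$. The terms of degree less than $N-j$ contribute
$$\sum_{k<N-j}\frac1{k!}\,\ell\big(D^k(a_jw^{(k)})\big).$$
By Proposition 8, the monotonicity of $Q_t$ and (2.1), the Taylor remainder is at most
$$C\big(\sqrt t\,|r-m|\big)^{N-j}\eta^j\,h\,\Lambda^{1/2}Q_t(r)^{-3/4}\le C\eta^N h\,\Lambda^{1/2}Q_t(r)^{-7/8}.$$
As in (5.3), each $x$-derivative costs one factor $t$. By Lemma 5 and Cauchy–Schwarz in $t$, the remainder contributes $O_N$. Sum over $j$, and use (5.6), (5.3) and Lemma 9. ∎

## 6. Proof of Theorem 1

The following lemma does not involve $\mu$.

**Lemma 12.** *Let $a(\cdot,\cdot,t)$ be almost sesquianalytic, and continuous and bounded in $C^\infty$ for $t\ge1$. Put $u_t=e^{-t\rho(x,y)}a$. There are smooth functions $v_t$ on $\Omega\times\Omega$, piecewise continuous in $t$, such that $u_t-v_t$ is antiholomorphic in $y$ and*
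$$|\partial_{x,y}^\gamma v_t|\le C_{M,\gamma}\,t^{-M}e^{-t(\rho(x)+\rho(y))/2}\quad\text{for all }M,\gamma. \tag{6.1}$$

*Proof.* Take a bounded pseudoconvex $\Omega'\Supset\Omega$ on which (1.2) holds and $-\rho$ is plurisubharmonic. The forms $\partial_y\rho(x,y)$ and $\partial_ya$ vanish to infinite order on the diagonal. So the Gaussian factor from (1.2) shows that $\partial_yu_t$ satisfies (6.1) for $y\in\Omega'$.

We use Hörmander's theorem [H, Theorem 4.4.2]. For every plurisubharmonic $\varphi$, it solves $\bar\partial v=\omega$ on $\Omega'$ for $\bar\partial$-closed $(0,1)$-forms $\omega$, with
$$\int|v|^2e^{-\varphi}\le C(\Omega')\int|\omega|^2e^{-\varphi}.$$
Take $\varphi=-\lfloor t\rfloor\rho$, and let $\bar v_t(x,\cdot)$ be the solution of least norm for $\omega=\bar\partial_y\bar u_t$.

The solution operator is linear, independent of $x$ and piecewise constant in $t$. Hence
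$$\int_{\Omega'}|\partial_x^\gamma v_t|^2e^{t\rho(y)}\,d\mathrm{vol}(y)\le C_{M,\gamma}\,t^{-2M}e^{-t\rho(x)} .$$
On balls of radius $c/t$ the weight varies by a bounded factor. Interior elliptic estimates for $\bar\partial$ on these balls lose only fixed powers of $t$. This gives (6.1). ∎

Apply the lemma to $a=\sum_{j<N}a_j$, and put $v=\int_1^\infty v_t\,t^{n-1}dt/L(t)$. We have $\int e^{-t\rho}d\nu\le CL(t)$ and $\eta\ge ct^{-1/2}$. So (6.1) and Cauchy–Schwarz give
$$\|\partial_x^\gamma v(x,\cdot)\|_{L^2(\nu)}\le C\Phi_{N,0}(\rho(x))^{1/2},\qquad
|\partial_x^\gamma\partial_y^\beta v|\le C\Phi_{N,0}(\rho(x))^{1/2}\Phi(\rho(y))^{1/2}. \tag{6.2}$$

Put $R=K-\mathcal I[a]+v$. For each $x$ and $\gamma$, the conjugate of $\partial_x^\gamma R(x,\cdot)$ belongs to $A^2(\nu)$. By Proposition 11 and (6.2), $\int R(x,y)f(y)\,d\nu(y)=O_N$. Taking the supremum over $\|f\|\le1$ gives
$$\|\partial_x^\gamma R(x,\cdot)\|_{L^2(\nu)}\le C\Phi_{N,|\gamma|}(\rho(x))^{1/2}.$$

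Proposition 11 with $N=0$ says that
$$|\partial^\beta f(y)|\le C\|f\|\,\Phi_{0,|\beta|}(\rho(y))^{1/2}\qquad\text{for all }f\in A^2(\nu).$$
Apply this to the conjugate of $\partial_x^\gamma R(x,\cdot)$, and use the second estimate in (6.2). This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Suppose first that $K(x,x)\le C\rho(x)^{-M}$. Use Lemma 12 with $a=1$ and $t=1/\rho(x)$ large. The holomorphic function $f=\overline{(u_t-v_t)(x,\cdot)}$ satisfies $|f(x)|\ge c$ and $\|f\|^2\le CL(t)$. Hence $L(t)\ge ct^{-M}$. Now use $L(t)\le\mu((0,s])+L(0)e^{-ts}$ with $t=s^{-2}$. This gives $\mu((0,s])\ge c's^{2M}$.

Conversely, suppose $\mu((0,s])\ge cs^p$. Then $L(t)\ge ct^{-p}$ for $t\ge1$, and (2.2) shows that $\eta=t^{-1/2}(2+\log t)$ is a gauge. With $M=n+p$ we have $\Phi_{0,l}(s)\le Cs^{-M-2l}$. So Theorem 1 with $N=0$ gives polynomial growth.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $a=\sum_j\chi(t/T_j)a_j$. If $T_j\to\infty$ fast enough, then $a-\sum_{j<N}a_j\in S^N$ for every $N$. Let $R=K-\mathcal I[a]$.

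Given $\beta,\gamma$, choose $N$ so large that $\Phi_{N,|\gamma|}$ and $\partial_x^\gamma\partial_y^\beta\mathcal I[a-\sum_{j<N}a_j]$ are bounded. Theorem 1 gives
$$|\partial_x^\gamma\partial_y^\beta R|\le C\rho(y)^{-M-|\beta|}. \tag{7.1}$$
Directly from (1.2),
$$|\partial_x^\gamma\partial_y^\beta\mathcal I[a]|\le C(\rho(x)+\rho(y))^{-M-|\beta|-|\gamma|}.$$
Since $K$ is Hermitian,
$$R(x,y)=\overline{R(y,x)}+\overline{\mathcal I[a](y,x)}-\mathcal I[a](x,y).$$
Hence also $|\partial_x^\gamma\partial_y^\beta R|\le C\rho(x)^{-M-|\beta|-|\gamma|}$. The geometric mean of this bound and (7.1) is
$$|\partial_x^\gamma\partial_y^\beta R|\le C\rho(x)^{-(M+|\beta|+|\gamma|)/2}\rho(y)^{-(M+|\beta|)/2}. \tag{7.2}$$

We now use an elementary fact. If $|\partial^\gamma u|\le C_\gamma B\rho^{-q-|\gamma|/2}$ on $\Omega$ for all $\gamma$, then $|\partial^\gamma u|\le C'_\gamma B$ for all $\gamma$. To prove it, Taylor expand $\partial^\gamma u$ along a normal segment from a fixed depth, to order $k>2q+|\gamma|$. The remainder is bounded by
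$$CB\int_0^1s^{k-1-q-(|\gamma|+k)/2}\,ds<\infty .$$

Apply this fact to (7.2), first in $x$ and then in $y$. All derivatives of $R$ are bounded, so $R\in C^\infty(\overline\Omega\times\overline\Omega)$. ∎

**Recovering (1.1).** Let $d\mu=s^\alpha ds$ and $w_s=e^g$. Up to exponentially small errors,
$$L=\Gamma(\alpha+1)t^{-\alpha-1},\qquad V=(\alpha+1)t^{-2},\qquad w^{(k)}=c_kt^{-k}e^g .$$
Formulas (5.4)–(5.6) then involve only integer powers of $t$. So $a$ has an expansion in powers of $1/t$, with leading coefficient $\pi^{-n}Je^{-g}$ on the diagonal near $\partial\Omega$.

Modulo entire functions, $\int_1^\infty e^{-tz}t^\lambda dt$ equals $\Gamma(\lambda+1)z^{-\lambda-1}$, unless $\lambda=-k-1$ is a negative integer. In that case it equals $(-1)^{k+1}z^k\log z/k!$. Termwise integration and Borel summation give (1.1), including its constant.

## 8. Proof of Theorem 3

**(a)⇒(b).** Suppose first that $-\rho$ is strictly plurisubharmonic and $g$ is smooth. Then (1.3) is Theorem 1 with $N=1$, since $\Phi_{1,0}=o(\Phi)$. Continuous $g$ follows by uniform approximation, because $K(x,x)$ decreases when the measure increases.

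For general $\rho$, pass to $\psi(\rho)$ as in §1. Since $\psi'(0)=1$, we get (1.3) with $\tilde\Phi\circ\psi$ in place of $\Phi$, where $\tilde\Phi$ is formed from $\psi_*\mu$. On the unit ball with $\rho=1-|z|^2$, both $-\rho$ and $-\psi(\rho)$ are strictly plurisubharmonic. So both formulas apply to the same kernel, which forces $\tilde\Phi(\psi(s))\sim\Phi(s)$.

**(b)⇒(c)** is trivial.

**(c)⇒(a).** Use the defining functions that equal $-\log|z|^2$ and $1-|z|^2$ near the sphere. Both have $J=1$ on the sphere. Their level sets are $|z|^2=e^{-u_i(s)}$, where $u_1(s)=s$ and $u_2(s)=-\log(1-s)$. Expanding in homogeneous polynomials gives, on the level $s$,
$$\pi^nK_i(z,z)=\sum_{k\ge0}\frac{(n+k-1)!}{k!}\,\frac{e^{-ku_i(s)}}{\int e^{-(k+n)u_i(r)}u_i'(r)\,d\mu(r)} .$$
As $s\to0$, each term stays bounded and the sum tends to infinity. Also $e^{-nu_i}u_i'\to1$ at $0$. Hence
$$\pi^nK_i\sim S_i(s):=\sum_{k\ge1}\frac{k^{n-1}}{\int e^{-k(u_i(r)-u_i(s))}d\mu(r)} .$$
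So (c) implies $S_2(s)/S_1(s)\to1$.

Suppose that $tV(t)\ge\kappa>0$ along a sequence $t\to\infty$. For these $t$,
$$\mathbb E_t\cosh\big(\sqrt t\,(r-m)\big)\ge1+\kappa/2 .$$
On the other hand, since $m$ is decreasing,
$$\log\mathbb E_te^{\pm\sqrt t(r-m)}\le\sqrt t\,\big(m(t-\sqrt t)-m(t+\sqrt t)\big).$$
Therefore $m(t-\sqrt t)-m(t+\sqrt t)\ge4c/\sqrt t$, where $4c=\log(1+\kappa/2)$. Let $s$ be the midpoint of these two values of $m$. Then $s\to0$ along the sequence.

Put $q(\tau)=\tau^{n-1}e^{-\tau s}/L(\tau)$. This function is log-concave, and
$$(\log q)'(\tau)=m(\tau)-s+(n-1)/\tau .$$
For large $t$, this derivative is at least $c/\sqrt t$ when $\tau\le t-\sqrt t$, and at most $-c/\sqrt t$ when $\tau\ge t+\sqrt t$. Write $q_*=\max q$ and $I=\int_0^\infty q$. It follows that
$$S_1(s)=\sum_{k\ge1}q(k)\le I+q_*\le C_1\sqrt t\,q_*,\qquad\int_0^{3t/4}q=o(q_*), \tag{8.1}$$
with $C_1$ depending only on $\kappa$.

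Let $\lambda=u_2'(s)$, which tends to $1$. Since $u_2''\ge1$, for every real $h$ we have
$$k\big(u_2(r)-u_2(s)\big)\ge\lambda k(r-s)+\frac k2(r-s)^2\ge(\lambda k+h)(r-s)-\frac{h^2}{2k}.$$
Fix $\varepsilon>0$ and put $q^\sharp(\tau)=\max_{|h|\le\varepsilon\sqrt t}q(\tau+h)$. Choosing the best $h$ for each $k\ge t/2$ gives
$$S_2(s)\ge(1-o(1))\,e^{-\varepsilon^2}\sum_{k\ge t/2}q^\sharp(\lambda k).$$

The graph of $q^\sharp$ is that of $q$ with a plateau of length $2\varepsilon\sqrt t$ inserted at the maximum. Comparing the sum with an integral and using (8.1), we get
$$S_2(s)\ge(1-o(1))\,e^{-\varepsilon^2}\big(I+2\varepsilon\sqrt t\,q_*-O(q_*)\big).$$
By (8.1) again, along our sequence,
$$\liminf\frac{S_2(s)}{S_1(s)}\ge e^{-\varepsilon^2}\Big(1+\frac{\varepsilon}{C_1}\Big).$$
The right side exceeds $1$ for small $\varepsilon$. This contradiction proves (V). ∎
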